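\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\arraystretch{1.2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\MF{\mathcal F}
\newcommand\el[1]{\langle#1\rangle}

\begin{document}
\title[Rigid double octics and Kuga--Sato threefolds]
{Rigid double octic Calabi--Yau manifolds and Kuga--Sato threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Take eight planes in $\PP^3$, no six through a point and no four through
a line. The double covering branched along them has a Calabi--Yau
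resolution, which we call a \emph{double octic}. Cynk and Meyer
\cite{CM} described several rigid double octics and showed, by counting
points, that their $L$--series are those of newforms of weight 4. Meyer
\cite{Me} extended the list to eleven arrangements. Cynk and
Kocel--Cynk \cite{CK} proved that there are exactly three more:
arrangements A and B over $\QQ(\sqrt{-3})$, and arrangement C over
$\QQ(\sqrt5)$. Modularity is now known for all rigid Calabi--Yau
threefolds over $\QQ$ (\cite{Di,GY}), and the Galois representations of
A and C were matched with a classical and a Hilbert modular form in
\cite{CSS}.

These results compare Galois representations. The Tate conjecture
predicts a stronger form of modularity, namely an algebraic
correspondence with a Kuga--Sato threefold. For the newform of level 8,
correspondences were constructed in \cite{CM8}, and further ones between
particular examples can be found in \cite{Me,Kap}. For rigid double
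octics in general the prediction remained open. It implies that the
periods are given by critical $L$--values, and Cynk and van Straten
\cite{CvS} confirmed this numerically for Meyer's examples (see also
\cite{ChC}).

In this paper we settle the question for all fourteen arrangements. We
prove that thirteen of them have a nonzero correspondence with a
Kuga--Sato threefold, and that arrangement C has none. For every rigid
arrangement of rational planes, and for every model of A or B over
$\QQ$, the correspondence can be chosen over $\QQ$ and identifies $H^3$
with the motive of a newform. We deduce Deligne's conjecture on critical
values for these threefolds, and with it the commensurabilities observed
in \cite{CvS}. We also deduce the Tate conjecture, in all codimensions,
for arbitrary products of rigid double octics, including C. The precise
statements are Theorem~\ref{main} and Corollary~\ref{periods}.

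We shall transform the holomorphic 3--form until it is fibred in K3
surfaces over a modular curve. Such fibrations were used to prove
modularity in \cite{SY,LY}, and to compute periods of hypergeometric
conifold fibres in \cite{BGK}. For the rational arrangements few steps
are needed. Arrangements A and B are harder, and for A we use integral
transforms modelled on Katz's middle convolution \cite{Katz}.

\section{Double octics and Kuga--Sato threefolds}

Let $X$ be a double octic with equation $u^2=F$. In an affine chart its
holomorphic 3--form is $\Omega=dx\,dy\,dz/\sqrt F$. If $X$ is rigid,
then $H^3(X,\QQ)$ is an irreducible Hodge structure of rank 2 and type
$(3,0),(0,3)$. By \cite{CK}, up to projective transformations and Galois
conjugation, the rigid arrangements are
\[1,\ 3,\ 19,\ 32,\ 69,\ 93,\ 238,\ 239,\ 240,\ 241,\ 245,\
\mathrm A,\ \mathrm B,\ \mathrm C.\]
We use the numbering and the equations of \cite{Me,CK}. The numbering in
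\cite{CM} is different.

For $N\ge3$ let $W_N$ be the Kuga--Sato threefold, a smooth projective
model over $\QQ$ of the fibre square of the universal elliptic curve of
full level $N$. The holomorphic 3--forms on a component of $W_N(\CC)$
are the forms
\[\kappa(\psi)=\psi(\tau)\,d\tau\,dz_1\,dz_2,\qquad\psi\in S_4(\Gamma(N)).\]
For a newform $f$ of weight 4, Scholl \cite{Sch} cuts out of $H^3(W_N)$
a homological motive $M(f)$ of rank 2 over the field of coefficients of
$f$. Its Hodge realization contains $\kappa(f)$, and its $\ell$--adic
realization $\rho_f$ has $L$--series $L(f,s)$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item Let $X$ be a rigid double octic. For some $N$ an algebraic cycle
induces a nonzero (equivalently, surjective) map
$H^3(W_N,\QQ)\to H^3(X,\QQ)$ if and only if the arrangement is not
{\rm C}.
\item Let $X$ be a model over $\QQ$ of a rigid double octic. For
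arrangement no.~19 assume that $X$ is given by $u^2=F$, with $F$ a
product of rational linear forms. Then there are a rational newform $f$
of weight 4 and an isomorphism of homological motives $H^3(X)\cong M(f)$
over $\QQ$.
\item The Tate conjecture holds in all codimensions for every product of
rigid double octics over a number field.
\end{enumerate}
\end{theorem}

\subsection{Changes of variables}
By a \emph{form} we mean a differential form of top degree whose
coefficient is an algebraic function of the variables, and possibly of
some parameters. We write $\varphi\sim\varphi'$ if an algebraic change
of variables, fixing the parameters, carries $\varphi$ to $c\varphi'$,
where $c\in\CC^*$ does not depend on the parameters. Exterior products
are written by juxtaposition, and each factor has its own variables. The
parameters of one factor may be variables of another. Replacing a factor
by an equivalent one, with the remaining variables as parameters, gives
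an equivalent product.

A 3--form without parameters is a rational form on a smooth projective
threefold. Whether it is holomorphic does not change under generically
finite pullback. For holomorphic 3--forms we write
$\varphi\prec\varphi'$ if $\varphi$ is a $\CC$--linear combination of
images of $\varphi'$ under algebraic correspondences. We write
$\varphi\approx\varphi'$ if also $\varphi'\prec\varphi$. These relations
are transitive. Using pullback and trace we see that $\sim$ implies
$\approx$.

Put
\[\el{a,b,c}=\frac{dx}{\sqrt{(x-a)(x-b)(x-c)}},\qquad
K(r)=\el{0,1,r^2},\qquad E(b)=\frac{dx}{\sqrt{x^3-3x+b}}.\]
Up to $\sim$ the first form depends only on the differences of $a,b,c$.
We have $\el{ma,mb,mc}\sim m^{-1/2}\el{a,b,c}$ and $E(-b)\sim E(b)$.
The next lemma is classical.

\begin{lemma}\label{ell}
Let $G=a_0x^4+\dots+a_4=a_0\prod(x-e_i)$ have distinct roots.
\begin{enumerate}
\item We have
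\[\frac{dx}{\sqrt G}\sim
a_0^{-1/2}\el{e_1e_2+e_3e_4,\ e_1e_3+e_2e_4,\ e_1e_4+e_2e_3}
\sim\frac{dx}{\sqrt{x^3-Ix/3-J/27}},\]
where $I=12a_0a_4-3a_1a_3+a_2^2$ and
\[J=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3.\]
\item If $G=(ax^2+bx+c)(a'x^2+b'x+c')$, and the factors have
discriminants $\Delta,\Delta'$, then
$dx/\sqrt G\sim\el{j,\sqrt{\Delta\Delta'},-\sqrt{\Delta\Delta'}}$ with
$j=bb'-2ac'-2a'c$.
\item $\el{0,a^2,b^2}\sim\el{0,(a+b)^2,(a-b)^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take $1/(x-e_4)$ as the new variable. The last cubic in (1) is
the reduced resolvent of $G$. Part (2) follows from (1), and (3) is the
2--isogeny with kernel generated by $(0,0)$.
\end{proof}

In particular, a monic quartic with roots $0,a,b,a+b$ or $\pm a,\pm b$
gives $\el{0,a^2,b^2}$, and one with roots $0,\pm1,r$ gives
$\el{1,r,-r}$. Now put
\[S(a,b;c,d)=\frac{dx\,dy}{\sqrt{(x-a)(x-b)(y-c)(y-d)(x-y)}}
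\sim\frac{dx}{\sqrt{(x-a)(x-b)}}\,\el{c,d,x}.\]
Up to $\sim$ this form is symmetric in the two pairs, invariant under
translation, and homogeneous of degree $-1/2$. The first formula below
is a geometric version of Bailey's product formula (cf.\ \cite{CDM}).
The second comes from Inose's pencil \cite{In} on a Kummer surface.

\begin{lemma}\label{prod}
We have
\begin{align}
\el{0,1,\lambda}\el{0,1,\mu}&\sim
S\bigl(2\sqrt{\lambda\mu},-2\sqrt{\lambda\mu};\ \lambda+\mu,1+\lambda\mu\bigr),
\label{bailey}\\
E(b)^2&\sim\frac{d\beta}{\sqrt{(\beta-2)(\beta-b^2+2)}}\,E(\beta).
\label{inose}
\end{align}
\end{lemma}
\begin{proof}
Denote the variables on the left by $x_1,x_2$. In \eqref{bailey} put
$x_1=tx_2$ and apply Lemma~\ref{ell}(1) to $x_2$. We get
\[\frac{dt}{\sqrt t}\,\el{\lambda+\mu t^2,\ t(\lambda+\mu),\ t(1+\lambda\mu)}
\sim\frac{dt}t\,\el{x,\lambda+\mu,1+\lambda\mu},\]
where $x=\lambda/t+\mu t$ and $dt/t=\pm dx/\sqrt{x^2-4\lambda\mu}$.

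In \eqref{inose} put $x_1^3-3x_1+b=v^3(x_2^3-3x_2+b)$ and $x_1=vx_2+m$.
Then $x_2$ satisfies a quadratic equation with discriminant $-3v^2G$,
where
\[G=m^4-6(v^2+1)m^2+4b(1-v^3)m-3(v^2-1)^2,\]
and $E(b)^2\sim dv\,dm/\sqrt{vG}$. The invariants of $G$ are $I=144v^2$
and $J=1728v^3\beta$, with
$\beta=\frac12b^2-\frac14(b^2-4)(v^3+v^{-3})$. Hence
$E(b)^2\sim v^{-1}dv\,E(\beta)$. It remains to take $\beta$ as a
variable in place of $v$.
\end{proof}

\subsection{Modular pencils of K3 surfaces}
We shall need the 2--forms
\begin{gather*}
P(U)=S(0,U;0,1),\qquad
Q(w)=S(0,1;w,w+1)\sim\frac{dr}{\sqrt{r-w}}\,K(r),\\
R(w)=\frac{dx\,dy}{\sqrt{(x^2-1)(y^2-1)((w-x-y)^2-1)}}
\sim\frac{dr}{\sqrt{(r+w)^2-1}}\,\el{0,4,r^2}.
\end{gather*}
Here $r=x-y+w$ in $Q$ and $r=-x-y$ in $R$.

Let $q=e^{2\pi i\tau}$, $\eta_n=\eta(n\tau)$,
$\vartheta=\sum_{n\in\ZZ}q^{n^2}$, and
\[k=4\,\frac{\eta_1^4\eta_4^8}{\eta_2^{12}},\qquad
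\xi=\Bigl(\frac{\eta_1\eta_6}{\eta_2\eta_3}\Bigr)^6,\qquad
h=\Bigl(\frac{\eta_3\eta_6}{\eta_1\eta_2}\Bigr)^2.\]
Thus $k$ is Jacobi's modulus for the nome $q$, and we have the standard
formulas
\[(1-k^2)\vartheta^4=\frac{\eta_1^8}{\eta_2^4},\qquad
\sqrt{k(1-k^2)}\,\vartheta^4=2\eta_1^2\eta_2^2,\qquad
\frac{dk}{d\tau}=\pi i\,k(1-k^2)\vartheta^4.\]
Let $\MF$ be the field of modular functions for all congruence
subgroups. It contains the eta quotients of weight 0, in particular
$\sqrt k$, $\sqrt{1-k^2}$, $\sqrt\xi$ and $\sqrt h$. We write $dz$ for
the form $dz_1\,dz_2$ on $(\CC/(\ZZ+\tau\ZZ))^2$.

\begin{lemma}\label{pencils}\leavevmode
\begin{enumerate}
\item $K(k)^2\sim\vartheta^4dz$.
\item Let $U=-4k^2/(1-k^2)^2=-64(\eta_2/\eta_1)^{24}$. Then
$P(U)\sim\eta_1^8\eta_2^{-4}dz$, and $\MF$ contains $U^{1/6}$ and
$(1\pm\sqrt U)^{1/2}$.
\item Let $w=\dfrac{(1+k^2)^2}{4k(1-k^2)}=\dfrac{(1+27h^2)^2}{16h}$. Then
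$Q(w)\sim\eta_1^2\eta_2^2\,dz$, and $\MF$ contains $\sqrt w$ and
$\sqrt{w\pm1}$.
\item Let $2w=\xi+\xi^{-1}=9h+h^{-1}$. Then
$R(w)\sim\eta_1\eta_2\eta_3\eta_6\,dz$, and $\MF$ contains
$\sqrt{w\pm1}$ and $\sqrt{w\pm3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The period lattice of $K(k)$ is $2\pi\vartheta^2(\ZZ+2\tau\ZZ)$.

(2) Formula \eqref{bailey} with $\lambda=\mu=k^2$ gives
$P(U)\sim(1-k^2)K(k)^2$. Moreover $1\pm\sqrt U=(1\pm ik)^2/(1-k^2)$.

(3) Let $l=(1-k)/(1+k)$, so that $(1-k^2)(1-l^2)=4kl$. For $\lambda=k^2$
and $\mu=l^2$ the two pairs in \eqref{bailey} have the same width, and
we get $Q(w)\sim\sqrt{kl}\,K(k)K(l)$. By Lemma~\ref{ell}(3) we have
$K(l)\sim(1+k)K(k)$, hence $Q(w)\sim\sqrt{k(1-k^2)}\,K(k)^2$. Moreover
\[w\pm1=\frac{(k^2\mp2k-1)^2}{4k(1-k^2)}.\]
For the second expression for $w$ we use the Hauptmoduln of \cite{CN}.
The function $256w^2=q^{-1}+104+\dots$ is the Hauptmodul of
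$\Gamma_0(2)+$ vanishing at the elliptic point of order 4. The subgroup
$\Gamma_0(6)+2$ has index 4 and no such elliptic point. Its Hauptmodul
is $h^{-2}=q^{-1}-4+\dots$, and its cusps $h=0,\infty$ have widths
$1,3$. So $256w^2=(1+ch^2)^4/h^2$, and the constant term gives $c=27$.

(4) The functions $\xi^2$ and $h^2$ are Hauptmoduln of $\Gamma_0(6)+6$
and $\Gamma_0(6)+2$. The remaining Atkin--Lehner involutions send them
to $\xi^{-2}$ and $(9h)^{-2}$. So the squares of the two expressions for
$2w$ both equal the Hauptmodul $q^{-1}+14+\dots$ of $\Gamma_0(6)+$. We
have $2w\pm2=(1\pm\xi)^2/\xi$ and $2w\pm6=(1\pm3h)^2/h$.

Up to $\sim$, the form $R(w)$ is the residue 2--form on the K3 surface
\[x+x^{-1}+y+y^{-1}+z+z^{-1}=2w.\]
By Peters and Stienstra \cite{PS} the generic Picard number is 19, and
one period is a constant multiple of $\sum A_n\xi^{2n+1}$, where
$A_n=1,5,73,\dots$ are the Ap\'ery numbers. By Beukers \cite{Beu} this
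series equals $\Pi=\eta_1\eta_2\eta_3\eta_6$. Analytic continuation
multiplies $\Pi$ by $(c\tau+d)^2$, with $(c,d)$ the lower row of any
matrix in a suitable congruence subgroup. The transcendental lattice $T$
has rank 3, so the periods span a constant multiple of
$\Pi\cdot(\QQ+\QQ\tau+\QQ\tau^2)$. Thus $T\otimes\QQ$ is the
transcendental Hodge structure of $(\CC/(\ZZ+\tau\ZZ))^2$.

A K3 surface of Picard number 19 has a rational map of degree 2 to the
Kummer surface of an abelian surface with the same $T$
(\cite[Cor.~6.4]{Mo1}). The Kuga--Satake construction recovers this
abelian surface from $T\otimes\QQ$ up to isogeny (\cite{Mo2}). Applying
this to the geometric generic fibre we get $R(w)\sim\Pi'(\tau)\,dz$ for
some $\Pi'$. Comparison of periods shows that $\Pi'/\Pi$ is constant.
\end{proof}

Let $\varphi$ be one of these four 2--forms, and let $g_1,g_2\in\MF$. By
the lemma, $g_1\,dg_2\,\varphi\sim\kappa(\psi)$ for a meromorphic
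modular form $\psi$ of weight 4 on a congruence subgroup. If the 3--form
is holomorphic, then $\psi$ is a cusp form.

\subsection{Curves with the same periods}
Let $\theta=w\,d/dw$. Denote by $D_1,D_2,D_3$ the hypergeometric
operators of
\[{}_2F_1(\tfrac16,\tfrac12;\tfrac23;w),\qquad
{}_2F_1(\tfrac13,\tfrac23;\tfrac56;w),\qquad
{}_3F_2(\tfrac16,\tfrac12,\tfrac12;\tfrac13,1;w).\]
For instance
$D_3=\theta^2(\theta-\frac23)-w(\theta+\frac16)(\theta+\frac12)^2$.
On every subgroup of finite index their monodromy is irreducible and not
unitary. Indeed, $D_1$ and $D_2$ give the Fuchsian triangle groups
$(3,3,\infty)$ and $(3,6,6)$. The monodromy of $D_3$ is irreducible of
prime rank and has a nontrivial Jordan block. Moreover, an irreducible
hypergeometric local system is determined by its eigenvalues at 0 and
$\infty$ (see \cite{BH}). Here these are sixth roots of unity, so the
only Galois conjugates of each system are itself and its complex
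conjugate.

\begin{lemma}\label{curves}
Let $\varphi_1,\varphi_2$ be nonzero holomorphic 1--forms on smooth
projective curves depending algebraically on $w$. Assume that the
periods of both are annihilated by the same $D_j$. Let $\sigma$ be a
2--form in $w$ and one more variable. If $\sigma\varphi_1$ is
holomorphic, then so is $\sigma\varphi_2$, and
$\sigma\varphi_1\approx\sigma\varphi_2$.
\end{lemma}
\begin{proof}
The curves form smooth families $C_1,C_2$ over a finite covering of an
open subset of the $w$--line. By irreducibility, the classes of
$\varphi_1$ and $\varphi_2$ generate isomorphic flat subbundles of the
$H^1(C_i,\CC)$, and the isomorphism takes $\varphi_1$ to $\varphi_2$.
Call this local system $V$. The sum of the $V$-- and
$\overline V$--isotypic parts of $H^1(C_i,\CC)$ comes from a rational
direct summand $H_i$. By semisimplicity our isomorphism extends to a
$\CC$--linear combination of flat rational maps $H_1\to H_2$.

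By \cite[Prop.~1.13]{De2}, $V$ carries a polarized complex variation of
Hodge structure, and the isotypic part is $V\otimes N_i$ for a constant
Hodge structure $N_i$. As $V$ is not unitary, it has at least two Hodge
types. Since $H^1(C_i)$ has only two, $N_1$ and $N_2$ have a single
type, the same for both. This also holds for $\overline V$. So all flat
rational maps $H_1\to H_2$ are morphisms of Hodge structures. Their
multiples come from homomorphisms of Jacobians, and hence from
correspondences between the generic curves.

Thus $\varphi_2$ is a constant linear combination of images of
$\varphi_1$ under such correspondences. They act by pullback and trace,
which commute with multiplication by $\sigma$ and preserve holomorphic
3--forms. Hence $\sigma\varphi_2\prec\sigma\varphi_1$, and the lemma
follows by symmetry.
\end{proof}

\section{Rigid arrangements}

\begin{proposition}\label{forms}
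For every rigid arrangement other than {\rm C} we have
$\Omega\approx\kappa(\psi)$, where $\psi$ is a cusp form of weight 4 on
a congruence subgroup. For arrangements $19$, {\rm A} and {\rm B} we can
take
\[\psi_{19}=\eta_1^2\eta_2^2\,(1+k^2)\vartheta^4,\qquad
\psi_{\mathrm A}=\frac{\eta_1^{12}}{\eta_2^4},\qquad
\psi_{\mathrm B}=\eta_1\eta_2\eta_3\eta_6\,\frac{d\log h}{d\tau}.\]
\end{proposition}

We prove this case by case, reducing $\Omega$ to a form covered by
Lemma~\ref{pencils}.

\subsection{Arrangements defined over $\QQ$}\leavevmode\medskip

\textbf{Arrangement no.~1} is $xyzt(x+y)(y+z)(z+t)(t+x)$. In the chart
$y=1$ put $U=-x$ and change the sign of $z$. Then
\[\Omega\sim\frac{dU}{\sqrt{U(1-U)}}\,P(U).\]

\textbf{Arrangement no.~3} is $xyzt(x+y)(y+z)(y-t)(x-y-z+t)$. In the
chart $y=1$ put $w=t-1$. Then
\[\Omega\sim\frac{dw}{\sqrt{w(w+1)}}\,S(w,w-1;0,-1)
\sim\frac{dw}{\sqrt{w(w+1)}}\,Q(w).\]

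\textbf{Arrangement no.~19} is $xyzt(x+y)(y+z)(x-z-t)(x+y+z-t)$. In the
chart $y=1$ put $w=2x+1$ and $r=w-2t$. The branch values of $2z+1$ are
$\pm1,\pm r$, so
\[\Omega\sim\frac{dw\,dr}{\sqrt{(w^2-1)(w-r)}}\,K(r)
\sim\frac{dw}{\sqrt{w^2-1}}\,Q(w).\]
Since $dw/\sqrt{w^2-1}=\pm(1+k^2)\,dk/(k-k^3)$, we get $\psi_{19}$.
\medskip

\textbf{Arrangements no.~32, 69 and 93} are
\begin{gather*}
xyzt(x+y)(y+z)(x-y-z-t)(x+y-z+t),\\
xyzt(x+y)(x-y+z)(x-y-t)(x+y-z-t),\\
xyzt(x+y)(x-y+z)(y-z-t)(x+z-t).
\end{gather*}
The table gives a chart, a coordinate $r$, and the branch values of two
further coordinates.
\[\begin{array}{c|c|c|l|l}
&\text{chart}&r&&\\\hline
32&y=1&x-z&x:\ 0,-1,r,r-1&t+1:\ 1,\pm r\\
69&x-y=1&z+t&z:\ 0,-1,r,r-1&x+y:\ 0,\pm1,r\\
93&x-y=2&\frac{x+y}2-t&z:\ 0,-2,-1\pm r&\frac{x+y}2:\ 0,\pm1,r
\end{array}\]
In all three cases Lemma~\ref{ell} gives
\[\Omega\sim dr\,K(r)\el{1,r,-r}
\sim\frac{dv\,dr}{\sqrt{(v-1)(v^2-r^2)}}\,K(r)
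\sim\frac{dv}{\sqrt{v-1}}\,P(v^2).\]
In the last step we take $r^2$ as a variable.
\medskip

\textbf{Arrangements no.~238 and 241} are
\begin{gather*}
xyzt(x+y+z-t)(x+y-z+t)(x-y+z+t)(-x+y+z+t),\\
xyzt(x+y+z+t)(x+y-z-t)(y-z+t)(x+z-t).
\end{gather*}
We use the chart $x+y=1$. For no.~238 put $r=z+t$. Then both $x-y$ and
$z-t$ have branch values $\pm1,\pm r$. For no.~241 put $r=z-t$. Then $x$
has branch values $0,1,-r,1-r$, and $z+t$ has branch values
$\pm1,\pm r$. In both cases $\Omega\sim dr\,K(r)^2$.
\medskip

\textbf{Arrangements no.~239 and 240} are
\begin{gather*}
xyzt(x+y+z)(x+y+t)(x+z+t)(y+z+t),\\
xyzt(x+y+z)(x+y-z+t)(x-y+z+t)(x-y-z-t).
\end{gather*}
We use the charts $x+y+z+t=1$ and $x+y+z+t=2$ respectively. Both
equations become constant multiples of $x(1-x)y(1-y)z(1-z)\,t(x+y+z)$.
Take $1-2x$, $1-2y$ and $w=3-2(x+y+z)$ as coordinates. We get,
respectively,
\[\Omega\sim\frac{dw}{\sqrt{(w-1)(w-3)}}\,R(w),\qquad
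\Omega\sim\frac{dw}{\sqrt{(w+1)(w-3)}}\,R(w).\]

\textbf{Arrangement no.~245} is
\[xyzt(x+y+z)(y+z+t)(x-y-t)(x-y+z+t).\]
In the chart $x+y+z+t=2$ take the coordinates $r=x-y+z-t$, $x$ and
$w=1-2y-r$. The branch values of $x$ are $0,2,1\pm r/2$, and they give
$\el{0,4,r^2}$. Those of $w$ are $-1,3,-r\pm1$. So $\Omega$ is
equivalent to the form of no.~240.

\subsection{Arrangements defined over $\QQ(\sqrt{-3})$}
Let $\omega$ be either primitive cube root of unity, and put
$L(y)=dx/\sqrt{(x^3-1)(x-y)}$. By Lemma~\ref{ell}(1),
\begin{equation}\label{L}
\begin{split}
L(y)&\sim\el{y+1,\ \omega y+\omega^2,\ \omega^2y+\omega}\\
&\sim\frac{dx}{\sqrt{x^3-3yx+1+y^3}}
\sim y^{-1/4}E(y^{3/2}+y^{-3/2}).
\end{split}
\end{equation}

\textbf{Arrangement B} is
\[xyzt(x+y+z)(x+z-t)(\omega x-\omega^2y-z+t)(\omega x+\omega y-z-\omega^2t).\]
In the chart $x+y=\omega^2$ put $p=z-t$ and $n=p^2-p+1$. The branch
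values of $x$ are $0,\omega^2,-p,-p-\omega$, and those of $z$ are
$0,p,-\omega^2,-\omega^2-\omega p$. Hence
\[\Omega\sim dp\,\el{0,n,1}\el{0,n,p^2}
\sim\frac{dp\,da\,db}{\sqrt{a(a-1)b(b-1)(an-1)(bn-p^2)}}.\]
We apply Lemma~\ref{ell}(2) to $p$. Here $\Delta=a(4-3a)$,
$\Delta'=b(4-3b)$ and $j=2(a+b-1)-3ab$. Writing the new variable as
$j+2e$ we get
\[\Omega\sim\frac{de\,da\,db}
{\sqrt{e\,a(a-1)b(b-1)\bigl((a+b-1+e)^2-(1+3e)ab\bigr)}}.\]
Substitute $a=\rho/T$ and $b=1/(\rho T)$, where
$(1-e)T=\rho+\rho^{-1}-s$. Then apply Lemma~\ref{ell}(2) to $\rho$, and
take $s^2$ as a variable:
\begin{align*}
\Omega&\sim\frac{de\,ds\,d\rho}
{\sqrt{e(s^2-1-3e)(e\rho^2-s\rho+1)(\rho^2-s\rho+e)}}\\
&\sim\frac{de\,ds}{\sqrt{e(s^2-1-3e)}}\,\el{4e,(1+e)^2,s^2}
\sim\frac{de}{\sqrt e}\,S\bigl(0,1+3e;\ 4e,(1+e)^2\bigr).
\end{align*}
Put $m=2(e+1)/(e-1)=r+r^{-1}$. The map $x\mapsto2-4(x-4e)/(e-1)^2$ sends
the four arguments of $S$ to $m^2-2,\,m,\,2,\,-2$. Formula
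\eqref{bailey} with $\lambda=r$ and $\mu=r^3$ now gives
\[\Omega\sim\frac{dm}{\sqrt{m^2-4}}\,S(2,-2;m,m^2-2)
\sim dr\,\el{0,1,r}\el{0,1,r^3}.\]
The same form is obtained from
\[\frac{dy}{\sqrt y}\,L(y)^2
\sim\frac{dx_1\,dx_2}{\sqrt{(x_1^3-1)(x_2^3-1)}}\,\el{0,x_1,x_2}\]
by putting $x_2=rx_1$ and taking $x_1^{-3}$ as a variable. We use
\eqref{L} with $b=y^{3/2}+y^{-3/2}$, and then \eqref{inose} with
$c=b^2-2$ and $\beta=2-4v^2$:
\[\Omega\sim\frac{db}{\sqrt{b^2-4}}\,E(b)^2
\sim\frac{dc\,d\beta\ E(\beta)}{\sqrt{(c^2-4)(\beta-2)(\beta-c)}}
\sim dv\,K(v)\,E(4v^2-2).\]
Finally, the quartic $(1+27h^2)^2-16vh$ in a variable $h$ has invariants
$I=108^2$ and $J=2\cdot108^3(1-2v^2)$, so its form is equivalent to
$E(4v^2-2)$. Therefore
\[\Omega\sim\frac{dh\,dv\ K(v)}{\sqrt{(1+27h^2)^2-16vh}}
\sim\frac{dh}{\sqrt h}\;Q\Bigl(\frac{(1+27h^2)^2}{16h}\Bigr),\]
and Lemma~\ref{pencils}(3) gives $\psi_{\mathrm B}$.
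\medskip

\textbf{Arrangement A} is
\[xyzt(x+y)(x+y+z-t)(\omega x-y+\omega z)(y-\omega z-t).\]
Replace $(x,y,z)$ by $(x-1,\ \omega^2x-\omega,\ \omega x-\omega^2y)$,
which parametrizes an affine chart. The five factors without $t$ give
$(x^3-1)(x^2+xy+y^2)$, up to a constant. The branch values of $t$ are
$0$, $\omega^2(1-y)$ and $y-\omega$. Their differences are linear in $y$
and vanish at the three cube roots of unity, so they give $L(y)$ by
\eqref{L}. Putting $x=ry$ and $Y=y^3$ we get
\begin{equation}\label{A}
\Omega\sim\frac{dr\,dY}{Y^{2/3}\sqrt{(r^2+r+1)(1-r^3Y)}}\,L(Y^{1/3}).
\end{equation}

The function $\gamma(t)={}_2F_1(\frac16,\frac12;\frac13;t)$ is algebraic
(a tetrahedral case in Schwarz's list). Consider the following 1--forms
with parameter $w$:
\begin{align*}
\alpha_1&=\frac{w^{1/3}\,dU}{U^{5/6}(1-U)^{1/2}(w-U)^{1/2}},&
\beta_1&=\frac{w^{1/6}\gamma(t)\,dt}{t^{2/3}(1-wt)^{2/3}},\\
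\alpha_2&=\frac{w^{1/6}(1-w)^{-1/6}\,dU}{U^{5/6}(1-U)^{1/2}(w-U)^{1/3}},&
\beta_2&=\frac{dy}{y^{2/3}(1-y)^{1/2}(1-wy)^{2/3}},\\
\alpha_3&=\frac{(1-w)^{1/6}\,dr}{(r^2+r+1)^{1/2}(1-wr^3)^{2/3}},&
\beta_3&=\frac{\gamma(wx)\,dx}{x^{1/2}(1-x)^{1/2}}.
\end{align*}

\begin{lemma}\label{six}
The forms $\alpha_j,\beta_j$ are holomorphic and their periods are
annihilated by $D_j$. The periods of $L(w^{1/3})$ are annihilated by
$D_1$.
\end{lemma}
\begin{proof}
The exponents of $\gamma$ at $0,1,\infty$ are $\{0,\frac23\}$,
$\{0,-\frac13\}$, $\{\frac16,\frac12\}$. So each coefficient has order
greater than $-1$ at finite points and greater than 1 at infinity. Hence
the forms are holomorphic.

The form $\beta_2$ is an Euler integrand for $D_2$. After the
substitution $U=wx$, the forms $\alpha_1$ and $\alpha_2$ are Euler
integrands for $D_1$ and for
\[(1-w)^{-1/6}{}_2F_1(\tfrac16,\tfrac12;\tfrac56;w)
={}_2F_1(\tfrac13,\tfrac23;\tfrac56;w).\]
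Let $y=w^{1/3}$. Replacing $x$ by $-yx-x^{-1}$ turns
$dx/\sqrt{x^3-3yx+1+y^3}$ into a constant multiple of
\[\frac{(1-yx^2)\,dx}{\sqrt{x(1-x^3)(1-wx^3)}}.\]
The first summand is equivalent to $\alpha_1$, by $U=wx^3$. The second
is its image under $x\mapsto1/(yx)$. This proves the claim for $L$.

For $\beta_1$ we use Euler's transformation. If $g$ solves the Gauss
equation with parameters $(a,b;c)$, then the integrals of
$g(t)(Z-t)^{\mu-1}dt$ over closed cycles solve the one with parameters
$(a-\mu,b-\mu;c-\mu)$. The function $g=t^{-2/3}\gamma(t)$ has parameters
$(\frac56,\frac76;\frac53)$. For $\mu=\frac13$ we get
$(\frac12,\frac56;\frac43)$, which is the equation of
$Z^{-1/2}{}_2F_1(\frac16,\frac12;\frac23;1/Z)$. Now put $Z=1/w$.

For $\beta_3$ let $\nu=dx/\sqrt{x(1-x)}$, and let $g$ be an algebraic
function of $wx$. Integrating $d(g\sqrt{x(1-x)})$ over a closed cycle
gives $(\theta+\frac12)\int g\nu=(\theta+1)\int xg\nu$. Take
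$g=(\theta+\frac16)(\theta+\frac12)\gamma(wx)$, so that
$\theta(\theta-\frac23)\gamma(wx)=wxg$. Then
\[\theta^2(\theta-\tfrac23)\int\beta_3=w(\theta+1)\int xg\nu
=w(\theta+\tfrac16)(\theta+\tfrac12)^2\int\beta_3.\]

The period of $\alpha_3$ along a loop around $\omega$ and $\omega^2$ is
a nonzero multiple of $(1-w)^{1/6}G(w)$, where
\[G(w)=\sum_{m\ge0}\frac{(2/3)_m}{m!}\,p_{3m}w^m\]
and $p_n$ is the value of the $n$-th Legendre polynomial at $-\frac12$.
The recurrence $(n+1)p_{n+1}+(n+\frac12)p_n+np_{n-1}=0$ implies
\[(n+1)(n+2)(n+3)p_{n+3}+n(n-1)(n-2)p_{n-3}
=\bigl(2n^3+3n^2+\tfrac{25}4n+\tfrac{21}8\bigr)p_n.\]
So $G$ is annihilated by
\[\theta^2(\theta-\tfrac23)
-w\bigl(2\theta^3+\theta^2+\tfrac{25}{36}\theta+\tfrac7{72}\bigr)
+w^2(\theta+\tfrac23)^2(\theta+\tfrac13),\]
and this operator equals $(1-w)^{5/6}\circ D_3\circ(1-w)^{1/6}$. As
$D_3$ is irreducible, the continuations of our period span its
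three--dimensional space of solutions. On the other hand, $\alpha_3$ is
an eigenform on a cyclic covering of $\PP^1$ with five branch points. So
all its periods span a space of dimension at most 3.
\end{proof}

By Lemmas~\ref{curves} and~\ref{six} we may replace $L(Y^{1/3})$ in
\eqref{A} by $\alpha_1(Y)$. The substitution $Y=(U-w)/(1-r^3w)$ gives
\[\frac{dY}{Y^{1/3}(Y-U)^{1/2}(1-r^3Y)^{1/2}}
\sim\frac{dw}{w^{1/2}(w-U)^{1/3}(1-wr^3)^{2/3}}.\]
Using the two lemmas twice more we obtain
\[\Omega\approx w^{-2/3}dw\,\alpha_2\,\alpha_3
\approx w^{-2/3}dw\,\beta_2\,\beta_3.\]
In the last form put $w=t/x$ and $y=\zeta x$. It becomes
$\zeta^{-5/6}d\zeta\,\el{0,1,\zeta}\,\beta_1(\zeta)$, up to $\sim$.
Replacing $\beta_1$ by $\alpha_1$ we arrive at
\[\Omega\approx\zeta^{-5/6}d\zeta\,\el{0,1,\zeta}\,\alpha_1(\zeta)
\sim\frac{dU}{U^{5/6}\sqrt{1-U}}\,P(U).\]
In Lemma~\ref{pencils}(2) we have $dU/(U\sqrt{1-U})=\pm2\,dk/k$, so this
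form gives $\psi_{\mathrm A}$. The proof of Proposition~\ref{forms} is
complete.

\subsection{The arrangement defined over $\QQ(\sqrt5)$}
Let $\phi^2+\phi=1$.\medskip

\textbf{Arrangement C} is
\[xyzt(x+y+z)(\phi y-z+t)(x+y+\phi t)(\phi^2x+y-\phi z+\phi t).\]
In the chart $x+y=1$ put $r=t-z$. The branch values of $-z$ are
$0,1,r,r+\phi^{-1}$, and those of $y$ are $0,1,-r/\phi,-r-\phi$. So $X$
is dominated by the fibre product of the elliptic surfaces
\[y^2=x(x-\phi^{-1})\bigl(x-r(r+\phi)\bigr),\qquad
y^2=x\bigl(x-\phi(r-1)\bigr)\bigl(x-\phi^{-1}r(r+\phi^{-1})\bigr).\]
Both have multiplicative fibres at $r=0,1,-\phi,-\phi^{-1},\infty$, and
no other singular fibres.

\begin{lemma}\label{C}
Let $H=H^3_{\text{\rm\'et}}(X,\Qb_\ell)$, and let $H'$ be the same group
for the conjugate arrangement. On every sufficiently small open subgroup
of $G_\QQ=\operatorname{Gal}(\Qb/\QQ)$, the representations $H$ and $H'$
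are irreducible and not isomorphic. In particular $H$ is not the
restriction of a two--dimensional representation of $G_\QQ$.
\end{lemma}
\begin{proof}
Let $V_1,V_2$ be the local systems $H^1$ of the smooth fibres, and let
$j$ be the inclusion of their base in $\PP^1$. The pullback of $H^3(X)$
to the smooth part of the fibre product is injective, since it has type
$(3,0),(0,3)$. By the Leray spectral sequence it lands in the part of
weight 3, which is $H_0=H^1(\PP^1,j_*(V_1\otimes V_2))$.

Modulo the two primes above 11 we have $\phi=3$ or $\phi=7$, and the
five singular values stay distinct. The traces $a_1,a_2$ of Frobenius on
the stalks of $j_*V_1,j_*V_2$ are as follows.
\[\begin{array}{cc|rrrrrrrrrrrr}
&r&0&1&2&3&4&5&6&7&8&9&10&\infty\\\hline
\phi=3&a_1&-1&1&4&0&-4&0&4&1&-1&4&4&-1\\
&a_2&1&-1&4&4&0&-4&4&1&-1&4&0&-1\\\hline
\phi=7&a_1&1&-1&-4&-1&1&0&4&4&4&4&0&-1\\
&a_2&-1&1&4&-1&-1&0&0&4&4&-4&4&1
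\end{array}\]
The zeros of $a_1$ and $a_2$ differ, so $V_1$ and $V_2$ are not
geometrically isomorphic. Hence $j_*(V_1\otimes V_2)$ has no $H^0$ or
$H^2$, and $\dim H_0=5\cdot2-2\cdot4=2$. So $H\cong H_0$ over a number
field.

A smooth fibre contributes $-a_1a_2$ to the trace of Frobenius on $H_0$,
and a singular one contributes $-(1+11)a_1a_2$. The two traces are
therefore $-60$ and $36$, and the eigenvalues generate
$\QQ(\sqrt{-431})$ and $\QQ(\sqrt{-1007})$. The traces are prime to 11,
so all positive powers of the eigenvalues generate the same fields. Thus
$H$ and $H'$ differ on every open subgroup.

Suppose that $H$ is reducible on an open subgroup. Its constituents are
Hodge--Tate characters, so they come from algebraic Hecke characters.
Their infinity types are $3\Phi$ and $3\overline\Phi$ for a CM type
$\Phi$. This pair is stable under the Galois group of $\QQ(\sqrt5)$, so
$\Phi$ is induced from a quartic CM field. Some power of each Frobenius
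eigenvalue lies in the reflex field. But the reflex field of a quartic
CM type contains at most one imaginary quadratic field, a contradiction.
\end{proof}

\section{Motives and periods of rigid double octics}

We use the fact that $\rho_g$ is irreducible on all open subgroups
unless the newform $g$ has complex multiplication (\cite{Ri}). An
algebraic class on a variety over $\Qb$ is represented by a cycle over a
number field. So the maps it induces commute with an open subgroup of
$G_\QQ$.

Elements of $\mathrm{GL}_2^+(\QQ)$ induce correspondences between
Kuga--Sato threefolds. If a cusp form $\psi$ on $\Gamma_1(N)$ has a
nonzero component in the span of the $g(d\tau)$, then Hecke operators
and degeneracy maps give $\kappa(g)\prec\kappa(\psi)$. Using the
translations $\tau\mapsto\tau+a/m$ as well, we get
\begin{equation}\label{twist}
\kappa(f)\approx\kappa(g)\quad\text{if the newform $f$ is a twist of $g$
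by a Dirichlet character.}
\end{equation}

By \cite{CM,Me} (see the table in \cite{CvS}), the newform of no.~19 is
a quadratic twist of the CM form $f_{32}=q+22q^5-27q^9+\dots$. The
newforms of the other ten rational arrangements have no CM.

\begin{lemma}\label{new}
For every rigid arrangement other than {\rm C} there is a newform $g$
with $\kappa(g)\prec\Omega$. For no.~19 we can take $g=f_{32}$, and in
all other cases a form without CM.
\end{lemma}
\begin{proof}
Rescale $\tau$ so that the form $\psi$ of Proposition~\ref{forms} is
modular for some $\Gamma_1(N)$. Any newform $g$ occurring in it
satisfies $\kappa(g)\prec\Omega$. Then $\rho_g$ and $H^3(X)$ have a
common constituent on an open subgroup. This settles the ten rational
arrangements without CM.

A CM newform with trivial character has level $|D|\,N(\mathfrak f)$,
where $D$ is the discriminant of the field and $\mathfrak f$ is the
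conductor of the Hecke character. Moreover $D$ divides $N(\mathfrak f)$.
The invertible residues modulo $(1+i)^3$ and modulo $2\sqrt{-3}$ are
represented by roots of unity. Hence in weight 4 the only such form of
level dividing 32 is $f_{32}$, and the only one of level dividing 72 is
the form $\eta_3^8=q-8q^4+20q^7+\dots$ of level 9.

We have $(1+k^2)\vartheta^4\in M_2(\Gamma_0(2))$ and
$\eta_4^2\eta_8^2\in S_2(\Gamma_0(32))$, so
$\psi_{19}(4\tau)\in S_4(\Gamma_0(32))$. For no.~19 the form $g$ has CM,
hence $g=f_{32}$. Next, $d\log h/d\tau\in M_2(\Gamma_0(6))$ and
$\eta_2\eta_4\eta_6\eta_{12}\in S_2(\Gamma_0(24))$. So
$\psi_{\mathrm B}(2\tau)$ lies in $S_4(\Gamma_0(24))$, which contains no
CM forms. Finally
\[\psi_{\mathrm A}(6\tau)=q-12q^7+58q^{13}+\dots\in S_4(\Gamma_0(72)).\]
The coefficients of $q$ and $q^7$ show that this is not a combination of
the $\eta_{3d}^8$ with $d\mid8$. So it has a component without CM.
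\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) For arrangements other than C use Proposition~\ref{forms}. The
constituents of $H^3(W_N)$ with a Hodge--Tate weight 0 or 3 are the
representations $\rho_g$ of $G_\QQ$, with $g$ of weight 4. By
Lemma~\ref{C}, the cohomology of C is not a quotient of $H^3(W_N)$ on
any open subgroup.

(2) By Lemma~\ref{C} the arrangement is not C. Suppose first that it is
not no.~19, and take $g$ from Lemma~\ref{new}. There is a nonzero
algebraic map $H^3(X)\to M(g)$ with coefficients in $\Qb$. As $g$ has no
CM, this map is an isomorphism, and it spans the space of maps commuting
with an open subgroup. The group $G_\QQ$ acts on this line by a
character of finite order. Hence $H^3_{\text{\'et}}(X)\cong\rho_f$ for a
twist $f$ of $g$, and $f$ has rational coefficients.

By \eqref{twist} there is a cycle with rational coefficients inducing a
nonzero map $H^3(X)\to M(f)$. This map is a multiple of the Galois
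isomorphism, so it is invariant under $G_\QQ$. Averaging the conjugates
of the cycle, we get a cycle over $\QQ$ inducing the same map. Both
spaces are symplectic of rank 2, so the inverse map is a rational
multiple of the transpose.

For no.~19 the substitution $(x,y,z,t)\mapsto(-x-y,y,z,-t)$ changes the
sign of the equation. It lifts to a birational automorphism $\iota$ of
$X_{\Qb}$ with $\iota^*\Omega=\pm i\,\Omega$. The endomorphisms of
$H^3_{\text{\'et}}(X)$ commuting with an open subgroup are spanned by
$1$ and $\iota^*$. A projective equivalence between two arrangements of
rational planes is defined over $\QQ$. So $X$ is a quadratic twist of
the standard model, and $H^3_{\text{\'et}}(X)\cong\rho_f$ for a
quadratic twist $f$ of $f_{32}$. By Lemma~\ref{new} and \eqref{twist}
there is a nonzero algebraic map $Z\colon H^3(X)\to M(f)$ with rational
coefficients. It is an isomorphism, since the Hodge structure is
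irreducible. The Galois isomorphism is a linear combination of $Z$ and
$Z\iota^*$. Hence the $\QQ$--space of algebraic maps has a nonzero
$G_\QQ$--invariant element, and we conclude as before.

(3) By averaging it is enough to work over a large number field. Apart
from $H^3$, the cohomology of a double octic is spanned by algebraic
classes. So we have to consider Tate classes in tensor products of the
groups $H^3(X)$.

First we show that every Galois map $H^3(X)\to H^3(Y)$ is a combination
of algebraic ones. If $X$ and $Y$ are birational, such maps are spanned
by the identity and, for no.~19, by $\iota^*$. Suppose that they are not
birational and that the map is nonzero. By Lemmas~\ref{C} and~\ref{new},
neither arrangement is C or no.~19. So $H^3(X)$ and $H^3(Y)$ are
algebraically isomorphic to $M(g)$ and $M(g')$, for newforms without CM.
As in (2), the Galois maps form a line and $g'$ is a twist of $g$. By
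\eqref{twist} the line is spanned by an algebraic map.

Now let $V_1,\dots,V_n$ represent the isomorphism classes, on small open
subgroups, of the representations $H^3_{\text{\'et}}(X,\Qb_\ell)$. They
have the same determinant, and only that of no.~19 is reducible. Let $G$
be the Zariski closure of the Galois image in $\prod\mathrm{GL}(V_i)$.
By Goursat's lemma $G$ contains the product of the $\mathrm{SL}(V_i)$
over the irreducible $V_i$. Indeed, otherwise two of them would differ
by a character on an open subgroup. That character would be quadratic,
and so trivial on a smaller subgroup. As the determinants agree, $G$
also contains the torus of elements of determinant 1 in the CM factor.

For $\mathrm{SL}_2$ and for its maximal torus, the invariants in tensor
powers of the standard representation are spanned by products of
invariants of degree 2. So every Tate class is a combination of products
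of Tate classes in the groups $H^3(X)\otimes H^3(Y)$. We have just seen
that these are algebraic.
\end{proof}

\begin{corollary}\label{periods}
Let $X$ and $f$ be as in Theorem~\ref{main}(2), and let $\Lambda$ be the
period lattice of a nonzero holomorphic 3--form defined over $\QQ$. Then
Deligne's conjecture holds for the critical values of $L(H^3(X),s)$, and
\[\pi^2L(f,1),\quad\pi i\,L(f,2),\quad L(f,3)\ \in\ \Lambda\otimes\QQ.\]
If $L(f,2)\ne0$, the first two numbers form a basis of
$\Lambda\otimes\QQ$.
\end{corollary}
\begin{proof}
The isomorphism $H^3(X)\cong M(f)$ respects the rational Betti and de
Rham structures. It takes the 3--form to a rational multiple of
$(2\pi i)^3\kappa(f)$. Deligne's conjecture is known for $M(f)$
(\cite[\S7]{De1}). In particular, for $j=1,2,3$ the numbers
\[(2\pi i)^3\int_0^{i\infty}f(\tau)\tau^{j-1}d\tau
=\pm(j-1)!\,(2\pi i)^{3-j}L(f,j)\]
are periods of this form over rational homology classes. The Euler
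product gives $L(f,3)\ne0$, so $L(f,1)\ne0$ by the functional equation.
Finally, $\pi^2L(f,1)$ is real and $\pi iL(f,2)$ is purely imaginary.
\end{proof}

\begin{remark}
The five newforms considered in \cite{CvS} have $L(f,2)\ne0$, so the
corollary proves the commensurabilities found there. It does not
determine the rational factors. Two further questions are not decided
here. Arrangement no.~19 has quartic twists over $\QQ$, with irrational
planes. Parts (1) and (3) of the theorem apply to them, but we do not
prove (2). For arrangement C we do not know whether the Hilbert
modularity proved in \cite{CSS} comes from a correspondence with a
variety over a Shimura curve.
\end{remark}

\end{document}
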